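\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\oB}{\overline{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Invariance principles for the records of long memory random walks and fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a large class of walks whose steps have long memory, the ratio of the maximum to the number of records converges almost surely to a constant. The class contains discrete fractional Brownian motion with any Hurst index, and fractional ARIMA walks driven by suitable log-concave noise. It follows that the normed number of records converges in law, jointly with the walk, to a multiple of the supremum of fractional Brownian motion. As applications, we find the exact asymptotic tail of the record ages, and we show that the supremum of fractional Brownian motion is a constant multiple of the box counting content of its record set.
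\end{abstract}

\section{Introduction}

For a centred random walk with independent steps of finite variance, the number $\Lambda_n$ of records up to time $n$, which is the local time of the walk at its maximum, is asymptotically proportional to the maximum $M_n$ itself. This is the law of large numbers for the ladder heights. It explains why $\Lambda_n$ obeys an invariance principle although it is not a continuous functional of the path. Chaumont and Doney \cite{cd} established such a principle for every sequence of random walks converging to a L\'evy process for which $0$ is regular for $(0,\infty)$, and \cite{gms} surveys the record statistics of random walks and their uses. When the steps have long memory, the scaling limit is a fractional Brownian motion $B$. The ladder epochs are then no longer regeneration times, and the Wiener--Hopf factorisation is lost. Does $\Lambda_n$ still have a limit law, and what plays the part of the local time in the limit?

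As far as we know, this question is open for every Hurst index $H\neq1/2$, even when the walk is the sequence $(B_k)$. Most of what is known bears on the mean of $\Lambda_n$, because by time reversal the probability of a record at time $n$ is a persistence probability. Molchan \cite{mol} found that the persistence exponent of $B$ is $1-H$. For Gaussian walks whose standard deviation $\sigma_n$ is regularly varying, Aurzada, Guillotin-Plantard and P\`ene \cite{agp} bound the probability of a record from below by $c\sigma_n/(n\sqrt{\log n})$, and from above by $K\sigma_n/n$ when the correlations are nonnegative. Recently M\"onch \cite{mon} obtained sharp persistence asymptotics for $B$, and its local structure at the maximum, in the rough case.

Two other works concern the records themselves. Benigni, Cosco, Shapira and Wiese \cite{bcsw} proved that the record set of $B$ has Hausdorff dimension $H$. R\'egnier, Dolgushev and B\'enichou \cite{rdb} predicted, from scaling arguments and simulations, that once many records have been set, the time between two of them has a tail of order $t^{-H}$.

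Here we answer the question for all $H\in(0,1)$ and for a class of walks which need not be Gaussian. Theorem \ref{th1} states that $M_n/\Lambda_n$ converges almost surely to a constant, at a polynomial rate, and that the ladder variables satisfy an ergodic theorem. No regular variation is needed for this. Theorem \ref{th2} is the resulting invariance principle for the local times at the maximum and at the minimum, and Corollary \ref{cor1} is the one for the ladder processes.

The plan of the proof is taken from the proof of Theorem 2 in \cite{cd}. There, the difference between a truncated maximum and the right multiple of the local time is written as a sum of centred terms, one for each record, and is controlled by a maximal inequality. In \cite{cd} these terms are independent. We show that they are close to martingale differences. Seen backwards from a record, the walk is conditioned to stay positive, and the main step (Lemma \ref{mix}) is that under any conditioning of this kind, distant time scales are nearly independent. Its proof combines the covariance representation of Helffer and Sj\"ostrand \cite{hs} with a version of Widman's hole-filling argument \cite{wi}.

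In the last section we show that the limiting proportion of record ages larger than $t$ is asymptotic to a constant times $1/\sigma_t$. This proves the prediction of \cite{rdb} for the empirical law of the ages. We then pass from embedded walks to continuous time, as is done in \cite{cd} for L\'evy processes, and recover the supremum of $B$ by counting the small intervals which meet its record set.

\section{Preliminaries}

Let $f\ge0$ be an even integrable function on the circle $[-\pi,\pi]$, and let $(\xi_k)_{k\in\mathbb Z}$ be i.i.d.\ centred variables with unit variance. We assume throughout that:
\begin{itemize}
\item[(H1)] $f$ is a Muckenhoupt $A_2$ weight, i.e.\ $|I|^{-2}\int_If\int_I(1/f)$ is bounded over all arcs $I$;
\item[(H2)] $\int_{-\pi}^{\pi}|\log f(\theta+h)-\log f(\theta)|^2\,d\theta=O(|h|)$ as $h\to0$;
\item[(H3)] $\xi_0$ has a density $e^{-V}$, where $V\in C^2$ and $0<\inf V''\le\sup V''<\infty$.
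\end{itemize}
Let $a(z)=\sum_{j\ge0}a_jz^j$ be the outer function with $a_0>0$ and $|a(e^{i\theta})|^2=f(\theta)$, and write $1/a(z)=\sum_{j\ge0}b_jz^j$. Both sequences are real and square summable. Our walk is
\[
S_0=0,\qquad S_k=X_1+\dots+X_k,\qquad X_k=\sum_{j\ge0}a_j\xi_{k-j},\qquad \sigma_k^2=\Var S_k .
\]
The steps have spectral density $f/2\pi$, and every centred stationary Gaussian sequence with this spectral density is of this form. Conditions (H1) and (H2) hold for every even function
\[
f(\theta)=f_0(\theta)\prod_{r=1}^{r_0}|e^{i\theta}-e^{i\theta_r}|^{-2d_r},
\]
where the $e^{i\theta_r}$ are distinct, $|d_r|<1/2$, and $\log f_0$ has bounded variation. This covers fractional Gaussian noise $X_k=B_k-B_{k-1}$ for every $H\in(0,1)$, as well as the stationary invertible fractional ARIMA and seasonal long memory models.

Set $M_k=\max_{0\le i\le k}S_i$. A time $k\ge1$ is a \emph{ladder epoch}, or record time, if $M_k>M_{k-1}$. We denote these times by $T_1<T_2<\cdots$, we put $T_0=0$, and we define
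\[
\Lambda_k=\#\{j\ge1:T_j\le k\},\qquad A_j=T_j-T_{j-1},\qquad W_j=S_{T_j}-S_{T_{j-1}} .
\]
The $A_j$ are the \emph{record ages}. The \emph{reversed walk} is given by $R_0=0$ and $R_i=X_0+X_{-1}+\dots+X_{1-i}$. With $\xi'_i=\xi_{1-i}$, its steps are $R_i-R_{i-1}=\sum_{j\ge0}a_j\xi'_{i+j}$. If $F$ is a function of $(R_1,\dots,R_k)$, then $F^{[k]}$ denotes the same function of $(S_k-S_{k-i})_{1\le i\le k}$. By stationarity, $F^{[k]}$ has the law of $F$. Note that $(R_1,\dots,R_k)$ has a positive density, as one sees by conditioning on $(\xi'_i)_{i>k}$.

The letters $c$ and $K$ stand for positive constants which depend only on $f$ and $V$ and may change from line to line, and $u\asymp v$ means $cv\le u\le Kv$. We write $|\cdot|$ for the Euclidean or $\ell^2$ norm, and $\Log u=1+\log u$.

We need some facts about weights. If $x=(x_j)_{j\in\mathbb Z}$ is the sequence of Fourier coefficients of a function $\hat x\in L^2(d\theta/f)$, put $\|x\|_*^2=(2\pi)^{-1}\int|\hat x|^2f^{-1}d\theta$. This norm is invariant under shifts of $x$. For finitely supported $x$, the sequences $(Q^\pm x)_i=\sum_{j\ge0}b_jx_{i\pm j}$ satisfy $|Q^\pm x|=\|x\|_*$. As $1/f$ is an $A_2$ weight, the Riesz projection is bounded on $L^2(d\theta/f)$, see \cite{hmw}. Hence
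\begin{equation}\label{proj}
\|\ind_Ix\|_*\le K\|x\|_*\quad\text{for every interval $I$ of }\mathbb Z .
\end{equation}
By \cite{cf}, an $A_2$ weight belongs to $A_p$ for some $p<2$ and satisfies a reverse H\"older inequality. So there is $\varepsilon\in(0,1/2)$ such that, for $w=f$ and for $w=1/f$,
\[
c(s/s')^{2-2\varepsilon}\le\int_{-s}^sw\Big/\int_{-s'}^{s'}w\le K(s/s')^{2\varepsilon},\qquad0<s\le s'\le\pi .
\]
The function $|\sum_{j=1}^ne^{ij\theta}|^2$ is at most $\min(n^2,\pi^2/\theta^2)$, and it is at least $n^2/4$ for $|\theta|\le1/n$. Summing over dyadic annuli, its integral against $w$ is $\asymp n^2\int_{-1/n}^{1/n}w$. Therefore, for $n\le N$,
\begin{equation}\label{growth}
c(N/n)^{\varepsilon}\le\sigma_N/\sigma_n\le K(N/n)^{1-\varepsilon},\qquad\|\ind_{[1,n]}\|_*\le Kn/\sigma_n .
\end{equation}

By the Brascamp--Lieb inequality \cite{bl}, every exponential tilt of the law of $\xi_0$ has variance at most $1/\inf V''$. Thus $\e e^{\lambda(S_i-S_j)}\le\exp(K\lambda^2\sigma_{|i-j|}^2)$. Dudley's entropy bound and (\ref{growth}) give the first estimate below, for $R$ as well as for $S$:
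\begin{equation}\label{max}
\p\Big(\max_{i\le n}|S_i|\ge y\sigma_n\Big)\le Ke^{-cy^2},\qquad\e M_n\asymp\sigma_n .
\end{equation}
The second follows from the first and from $2\e M_n\ge\e|S_n|\ge\sigma_n^3/(\e S_n^4)^{1/2}$.

Finally we shall translate the innovations. For a finitely supported sequence $h$ and a set $E$ with $p=\p(\xi\in E)>0$, we have
\begin{equation}\label{shift}
p\exp\big(-K|h|\sqrt{\log(1/p)}-K|h|^2\big)\le\p(\xi-h\in E)\le e^{K|h|^2}\sqrt p .
\end{equation}
Indeed, let $V_2=\sup V''$. The law of $\xi-h$ has density $\rho=\exp\sum_i(V(\xi_i)-V(\xi_i+h_i))$ with respect to that of $\xi$. From $V(y)-2V(y+s)\le V_2s^2-V(y+2s)$ we get $\e\rho^2\le e^{V_2|h|^2}$, whence the upper bound. Next, $\log\rho\ge-\Gamma-V_2|h|^2/2$, where $\Gamma=\sum h_iV'(\xi_i)$. From $sV'(y)-V(y)\le V_2s^2/2-V(y-s)$ we get $\e e^{\lambda\Gamma}\le e^{V_2\lambda^2|h|^2/2}$. So $\e(\Gamma\,|\,\xi\in E)\le|h|\sqrt{2V_2\log(1/p)}$, and Jensen's inequality gives the lower bound.

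Let $\psi_N(i)=\min(i/N,1)$ and $x=N^{-1}\ind_{[1,N]}$. Adding $\ind_{[1,N]}Q^+x$ to $\xi'$ adds $\psi_N$ to $R$. Adding $\ind_{[1,n]}Q^-x$ to $\xi$ adds $\psi_N$ to $(S_i)_{i\le n}$. By (\ref{growth}), in both cases
\begin{equation}\label{ramp}
\text{$\psi_N$ is produced by a translation $h$ with }|h|\le K/\sigma_N .
\end{equation}

\section{Main results}

We begin with a law of large numbers for the ladder variables.

\begin{theorem}\label{th1}
As $k\to\infty$, the law of $(A_{\Lambda_k},W_{\Lambda_k})$, given that $k$ is a ladder epoch, converges in total variation to a law $\nu$ on $\mathbb N\times(0,\infty)$. The second marginal of $\nu$ has a finite mean $m>0$, and there is $\delta>0$ such that:
\begin{itemize}
\item[$1.$] $\e\max_{k\le n}|M_k-m\Lambda_k|\le K\sigma_nn^{-\delta}$ for all $n\ge1$;
\item[$2.$] almost surely, $\Lambda_n\to\infty$ and $M_n/\Lambda_n=m+O(n^{-\delta})$;
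\item[$3.$] for every bounded Borel function $g$, $\;j^{-1}\sum_{i\le j}g(A_i,W_i)\to\nu(g)$ almost surely.
\end{itemize}
\end{theorem}

\begin{rem}
When the steps are independent, $\nu$ is the law of $(T_1,S_{T_1})$ and $m$ is the mean ladder height. In general we have no closed formula for $m$, and we do not know the best value of $\delta$. Condition {\rm(H3)} is used in an essential way. We do not treat arbitrary innovations of finite variance.
\end{rem}

\noindent Four lemmas lead to this theorem, of which the first is deterministic. For $u\in\mathbb R^L$, put $u_0=0$, let $x_i=u_i-u_{i-1}$ for $1\le i\le L$ and $x_i=0$ otherwise, and define
\[
Du=((Q^+x)_i)_{1\le i\le L}.
\]
If $R^L$ is the walk obtained from $R$ by replacing the $\xi'_i$, $i>L$, by $0$, then inverting a triangular Toeplitz matrix gives $D(R^L_1,\dots,R^L_L)=(\xi'_1,\dots,\xi'_L)$. Let $\chi_n(i)=\min(1,(i/n-1)^+)$. Products of vectors are taken coordinatewise.

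\begin{lemma}\label{lin}
The following hold, with $K$ independent of $L$.
\begin{itemize}
\item[$1.$] If $2n\le L$, then $|D(\chi_nu)|\le K|Du|$.
\item[$2.$] If $u_i=0$ for $i>n$, then $(Du)_i=0$ for $i>n+1$.
\item[$3.$] If $u_i=0$ for $i\le N$, then $\sum_{i\le n}(Du)_i^2\le K(n/N)|Du|^2$ for every $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $|Du|\le\|x\|_*$. Conversely, extend $Du$ by zero and put $y_i=\sum_{j\ge0}a_j(Du)_{i+j}$ for $i\in\mathbb Z$. Then $\|y\|_*=|Du|$ and $x=\ind_{[1,L]}y$. So (\ref{proj}) gives $\|x\|_*\le K|Du|$.

For $1\le i\le L$, the increment of $\chi_nu$ at $i$ is
\[
\frac1n\sum_{r=n+1}^{2n}\ind_{[r,\infty)}(i)\,x_i+\frac1n\ind_{(n,2n]}(i)\sum_{r=1}^{2n}x_{i-r}.
\]
Part 1 thus follows from (\ref{proj}) and shift invariance. Part 2 is immediate.

For part 3, let $\phi_j$ be the Fourier coefficients of $a/\bar a$. This function is $e^{i\vartheta}$, where $\vartheta$ is the conjugate function of $\log f$. Conjugation is an $L^2$ contraction which commutes with translations, so (H2) gives $\sum_j|\phi_j|^2|e^{ijh}-1|^2\le K|h|$. Averaging over $h\in[0,1/n]$, we find $\sum_{|j|\ge n}|\phi_j|^2\le K/n$. Now $Q^+x=\phi*Q^-x$, and $Q^-x$ is supported in $(N,\infty)$. Hence $(Q^+x)_i^2\le K\|x\|_*^2/N$ for $i\le N/2$. This proves part 3 when $n\le N/2$, and the other case is trivial.
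\end{proof}

\noindent A \emph{barrier event} is an event $\{R_i>x_i,\ 1\le i\le k\}$, where $k<\infty$ and $x_i\in[-\infty,\infty)$. The point of the next lemma is that its constants do not depend on the barrier.

\begin{lemma}\label{mix}
There is $\gamma>0$ with the following property. Let $\mu$ be $\p$ conditioned on a barrier event, and let $n\le N$. If $F\in L^2(\mu)$ is a function of $(R_i)_{i\le n}$ and $G\in L^2(\mu)$ is a function of $(R_i)_{i\ge N}$, then
\[
|\Cov_\mu(F,G)|\le K(n/N)^\gamma\,(\Var_\mu F\,\Var_\mu G)^{1/2}.
\]
\end{lemma}

\begin{proof}
By density, we may take $F$ and $G$ to be smooth compactly supported functions of finitely many coordinates. The walk $R^L$ converges to $R$ in probability, and the boundary of a barrier event is negligible. So it suffices to prove the inequality for $R^L$, with $L=2^q$ large and with constants independent of $L$.

Let $\omega$ be a smooth convex function which vanishes exactly on $(-\infty,0]$ and is affine on $[1,\infty)$. Put $V_i(y)=j\omega(x_i-y)$ if there is a constraint at $i$, and $V_i=0$ otherwise. Mollify $V$, which preserves the bounds on $V''$. The probability measure on $\mathbb R^L$ proportional to $e^{-U(u)}du$, where
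\[
U(u)=\sum_{i\le L}V((Du)_i)+\sum_{i\le L}V_i(u_i),
\]
converges in total variation to the conditional law of $R^L$ as $j\to\infty$ and the mollification is removed. We may therefore take $\mu$ to be this measure. The function $U$ is smooth and uniformly convex, and its derivatives of order two or more are bounded.

On the Sobolev space $\mathcal V=H^1(\mu;\mathbb R^L)$ of vector fields, consider the inner product
\[
\E(v,w)=\mu\Big[\sum_i\nabla v_i\cdot\nabla w_i+\sum_iV_i''(u_i)v_iw_i+\sum_iV''((Du)_i)(Dv)_i(Dw)_i\Big],
\]
with norm $\|\cdot\|$. We recall the representation of \cite{hs}. Let $\mathcal L=-\Delta+\nabla U\cdot\nabla$ and $\varphi=\int_0^\infty(e^{-s\mathcal L}F-\mu F)\,ds$. By uniform convexity, the derivatives of the flow of the associated diffusion decay exponentially. So $\varphi$ is smooth, its derivatives of positive order are bounded, and $\mathcal L\varphi=F-\mu F$. Put $v^F=\nabla\varphi$, and define $v^G$ likewise. Differentiating the equation for $\varphi$ and integrating by parts gives
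\begin{equation}\label{hs}
\E(v^F,w)=\mu(\nabla F\cdot w)\quad(w\in\mathcal V),\qquad\E(v^F,v^G)=\Cov_\mu(F,G).
\end{equation}
In particular $\|v^F\|^2=\Var_\mu F$ and $\|v^G\|^2=\Var_\mu G$.

Let $\mathcal V_l$ be the closed subspace of fields $w$ such that $w_i=0$ for $i>2^l$, so that $\mathcal V_q=\mathcal V$. Lemma \ref{lin} and (H3) imply that
\begin{equation}\label{orth}
|\E(w,\chi_{2^{l-1}}z)|\le K2^{-(l-i)/2}\|w\|\,\|z\|,\qquad w\in\mathcal V_i,\ z\in\mathcal V,\ i\le l,\ 1\le l\le q .
\end{equation}
Indeed, part 1 gives $\|\chi_{2^{l-1}}z\|\le K\|z\|$, which settles the case $i=l$. If $i<l$, the two fields have disjoint sets of nonzero coordinates. The first two sums in $\E$ then vanish, and parts 2 and 3 bound the third.

Suppose that $F$ depends only on $u_1,\dots,u_{2^r}$, and write $v=v^F$. Let $P_l$ be the orthogonal projection on $\mathcal V_l$. Put $w_r=P_rv$, put $w_i=P_iv-P_{i-1}v$ for $r<i\le q$, and let $z_l=v-P_lv$. Fix $l$ with $r<l\le q$ and write $\chi=\chi_{2^{l-1}}$. By (\ref{hs}), $\E(v,\chi z_l)=0$. Since $(1-\chi)z_l\in\mathcal V_l$, we also have $\E(z_l,\chi z_l)=\|z_l\|^2$. Therefore
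\[
\|z_l\|^2=-\sum_{i=r}^l\E(w_i,\chi z_l)\le K\|z_l\|\sum_{i=r}^l2^{-(l-i)/2}\|w_i\| .
\]
With $t_i=\|w_i\|^2$, the Cauchy--Schwarz inequality yields
\[
\sum_{i>l}t_i\le K\sum_{i=r}^l2^{-(l-i)/2}t_i,\qquad r<l\le q .
\]
Let $1<\lambda\le2^{1/4}$ and $\Sigma=\sum_{i=r}^q\lambda^{i-r}t_i$. Multiplying by $\lambda^{l-r}$ and summing over $l$, we obtain
\[
\frac{\Sigma-\lambda\|v\|^2}{\lambda-1}\le K\Sigma,
\]
with $K$ independent of $\lambda$. Choose $\lambda$ so that $K(\lambda-1)\le1/2$. Then $\Sigma\le4\|v\|^2$, and hence $\|z_l\|^2\le4\lambda^{r-l}\|v\|^2$.

If $G$ depends only on the coordinates of index larger than $2^l$, then $v^G$ is orthogonal to $\mathcal V_l$, by (\ref{hs}). So
\[
|\Cov_\mu(F,G)|=|\E(z_l,v^G)|\le2\lambda^{(r-l)/2}\|v^F\|\,\|v^G\| .
\]
Take $r$ minimal with $2^r\ge n$ and $l$ maximal with $2^l<N$. This gives the lemma with $\gamma=\frac12\log_2\lambda$ when $N\ge4n$. When $N<4n$, the Cauchy--Schwarz inequality suffices.
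\end{proof}

\noindent For use in Section \ref{app}, we now observe the maximum over blocks of an arbitrary length $t\ge1$. Theorem \ref{th1} only needs $t=1$. The dependence on $t$ is omitted from the notation, and no constant depends on $t$. For $k\ge t$, put
\[
Y_k=\frac1{\sigma_t}\min_{t\le i\le k}R_i,\qquad O_k=\Big(Y_k-\frac1{\sigma_t}\min_{0\le i<t}R_i\Big)^+,\qquad Z=\frac1{\sigma_t}\max_{i\le t}|R_i|,
\]
and let $J_k$ be the index at which the first of these minima is attained. Then
\begin{equation}\label{O}
\sigma_tO_k^{[k]}=M_k-M_{k-t},\qquad Y_k^+\le O_k\le2Z,\qquad\{O_k>0\}\subset\{Y_k>-Z\}.
\end{equation}
If $t=1$ and $k=T_j$, then $(J_k^{[k]},\sigma_1O_k^{[k]})=(A_j,W_j)$. For $x\ge0$, consider the barrier event $\C_k^x=\{Y_k>-x\}$, and write $\mu_k^x=\p(\,\cdot\,|\,\C_k^x)$ and $p_k=\p(\C_k^0)$.

\begin{lemma}\label{cond}
The following hold uniformly in $k\ge t\ge1$ and $x\ge0$.
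\begin{itemize}
\item[$1.$] $p_k\ge c(t/k)^K$.
\item[$2.$] If $t\le n\le k\le k'$ and $E\in\sigma(R_1,\dots,R_n)$, then
\[|\mu_k^x(E)-\mu_{k'}^x(E)|\le K(n/k)^\gamma\Log(k/t).\]
\item[$3.$] $\mu_k^x(Z\ge y)\le Ke^{-cy^2}$ for $y\ge0$.
\item[$4.$] If $t\le N\le k$ and $0<y\le(N/t)^{\varepsilon/2}$, then
\[\mu_k^x\Big(\min_{N\le i\le k}R_i\le(y-x)\sigma_t\Big)\le Ky^{1/2}(t/N)^{\varepsilon/2}.\]
\item[$5.$] $\p(\C_k^x)\le Ke^{Kx}p_k$ and $\p(O_k>0)\asymp\e O_k\asymp p_k$. If $x$ is an integer, then
\[\e(1+2Z;\,O_k>0,\,Z\ge x)\le Ke^{-cx^2}p_k .\]
\end{itemize}
\end{lemma}

\begin{proof}
1. As in \cite{agp}, we compare persistence probabilities with increments of the expected maximum. The numbers $e_k=\e(M_k-M_{k-1})=\e(\min_{1\le i\le k}R_i)^+$ are nonincreasing. By (\ref{growth}) and (\ref{max}), a large fixed integer $C$ satisfies
\[
Cke_k\ge\e M_{Ck}-\e M_k\ge\sigma_k\quad\text{for all }k.
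\]
Hence $\e O_k\ge te_k/\sigma_t\ge ct/k$. Since $O_k\le2Z$ and $\e Z^2\le K$, it follows that $\p(O_k>0)\ge c(t/k)^2$. For $y=K\sqrt{\Log(k/t)}$ with $K$ large, (\ref{O}) and (\ref{max}) give
\[
\p(Y_k>-y)\ge\p(O_k>0)-\p(Z\ge y)\ge c(t/k)^2 .
\]
Adding $y\sigma_t\psi_t$ to $R$ adds $y$ to $Y_k$. So $\p(Y_k>-y)\le e^{Ky^2}\sqrt{p_k}$ by (\ref{shift}) and (\ref{ramp}), and the claim follows.

2. First let $k'\le2k$. For $-\infty\le s\le-x\sigma_t$, put $E_s=\{R_i>s,\ k<i\le k'\}$. The probability of the barrier event $\C_k^x\cap E_s$ decreases continuously from $\p(\C_k^x)$ to $\p(\C_{k'}^x)\ge p_{k'}$. By part 1, we can raise $s$ from $-\infty$ to $-x\sigma_t$ in at most $K\Log(k/t)$ steps, each of which divides this probability by at most $2$. Consider a step from $s$ to $s'$, and let $\mu=\p(\,\cdot\,|\,\C_k^x\cap E_s)$. By Lemma \ref{mix},
\[
|\mu(E\,|\,E_{s'})-\mu(E)|=|\Cov_\mu(\ind_E,\ind_{E_{s'}})|/\mu(E_{s'})\le K(n/k)^\gamma .
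\]
This proves the claim for $k'\le2k$. The general case follows by summing along $k,2k,4k,\dots$

3. Let $N=t\lceil e^{\beta y^2}\rceil$. For $k\le N$, we have $\mu_k^x(Z\ge y)\le\p(Z\ge y)/p_N$. For $k>N$, part 2 adds at most $K(t/N)^\gamma\Log(N/t)$ to this bound. Take $\beta$ small, and use (\ref{max}) and part 1.

4. Put $\eta=y(t/N)^\varepsilon$, so that $\eta\le1$ and $N/t\le\eta^{-2/\varepsilon}$. If $R-y\sigma_t\psi_N$ satisfies the constraints of $\C_k^x$, then so does $R$, and moreover $R_i>(y-x)\sigma_t$ for $N\le i\le k$. By (\ref{ramp}) and (\ref{growth}), the corresponding translation has norm at most $K\eta$. So (\ref{shift}) and part 1 give
\begin{equation}\label{direct}
\mu_k^x\Big(\min_{N\le i\le k}R_i\le(y-x)\sigma_t\Big)\le K\eta\sqrt{\Log(k/t)} .
\end{equation}
Let $E$ be the event that $R_i\le(y-x)\sigma_t$ for some $i$ with $N\le i\le\min(k,2N)$. Let $k_0=2N\lceil\eta^{-1/\gamma}\rceil$, and note that $\Log(k_0/t)\le K\Log(1/\eta)$. If $k\le k_0$, we apply (\ref{direct}). If $k>k_0$, we apply (\ref{direct}) at $k_0$ and then part 2. In both cases
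\[
\mu_k^x(E)\le K\eta\Log(1/\eta)\le K\eta^{1/2}.
\]
It remains to replace $N$ by $2^jN$ and to sum over $j\ge0$.

5. By part 4 with $N=t$, there is a constant $y_0>0$ such that $\p(Y_k>y_0-x)\ge\frac12\p(Y_k>-x)$ for all $x\ge0$. Iteration gives $\p(\C_k^x)\le Ke^{Kx}p_k$. Also, $\e O_k\ge y_0p_k/2$ and $\p(O_k>0)\ge p_k$, by (\ref{O}). On $\{O_k>0,\ j\le Z<j+1\}$ the event $\C_k^{j+1}$ occurs. So by part 3,
\[
\e(1+2Z;\,O_k>0,\,Z\ge x)\le\sum_{j\ge x}(2j+3)\,\p(\C_k^{j+1})\,\mu_k^{j+1}(Z\ge j)\le Ke^{-cx^2}p_k .
\]
The case $x=0$ provides the remaining upper bounds.
\end{proof}

\noindent Let $\mathcal G$ be the set of Borel functions $g$ on $\mathbb N\times[0,\infty)$ such that $g(j,0)=0$ and $|g(j,y)|\le1+y$.

\begin{lemma}\label{block}
There are $\delta>0$ and laws $\nu_t$ on $\mathbb N\times(0,\infty)$ such that, for all $g\in\mathcal G$, $k\ge t\ge1$ and $n\ge1$,
\begin{align}
\big|\e(g(J_k,O_k)\,|\,O_k>0)-\nu_t(g)\big|&\le K(t/k)^\delta,\label{mean}\\
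\e\max_{r\le n}\Big|\sum_{j=1}^rU_{jt}^{[jt]}\Big|&\le Kn^{-\delta}\,\sigma_{nt}/\sigma_t,\label{lln}
\end{align}
where $U_k=g(J_k,O_k)-\nu_t(g)\ind_{\{O_k>0\}}$.
\end{lemma}

\begin{proof}
Fix an integer $C$ with $(C-1)\gamma\ge4$. For an integer $\ell$, larger than a constant $\ell_0$, put
\[
x=\lceil\sqrt{\log\ell}\,\rceil,\qquad d=\ell^C,\qquad F_g=g(J_{\ell t},O_{\ell t})\ind_{\{Z<x\}} .
\]
Then $F_g$ is a function of $(R_1,\dots,R_{\ell t})$ bounded by $1+2x$. We have $e^{Kx}=\ell^{o(1)}$, and we may assume that $2x\le\ell^{\varepsilon/2}$.

Let $k\ge\ell t$. By (\ref{O}), the variables $g(J_k,O_k)$ and $F_g\ind_{\C_k^x}$ are bounded by $1+2Z$, and they agree outside the two events
\[
\{O_k>0,\,Z\ge x\}\qquad\text{and}\qquad\C_k^x\cap\{Z<x,\,J_k>\ell t\}.
\]
On the second event, $R_{J_k}\le R_t<x\sigma_t$. We apply part 5 of Lemma \ref{cond} to the first event, and parts 4 and 5 to the second, with $N=\ell t$ and $y=2x$. This gives a constant $\alpha\in(0,1]$ such that
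\begin{equation}\label{local}
\e\big|g(J_k,O_k)-F_g\ind_{\C_k^x}\big|\le K\ell^{-\alpha}p_k .
\end{equation}

Write $F_*$ for $F_g$ when $g(j,y)=\ind_{\{y>0\}}$, and let $\nu_{t,k}(g)$ be the conditional expectation in (\ref{mean}). By part 5 of Lemma \ref{cond}, $|\nu_{t,k}(g)|\le K$. By (\ref{local}), if $\ell_0$ is large enough, then $\e(F_*;\C_k^x)\ge p_k/2$. Hence $\mu_k^x(F_*)\ge c/\ell$, and
\[
\big|\nu_{t,k}(g)-\mu_k^x(F_g)/\mu_k^x(F_*)\big|\le K\ell^{-\alpha}.
\]
For $k,k'\ge dt$, part 2 of Lemma \ref{cond} gives
\[
|\mu_k^x(F_g)-\mu_{k'}^x(F_g)|\le K\ell\,(\ell/d)^\gamma\Log d\le K\ell^{-2},
\]
and the same bound holds for $F_*$. Consequently
\begin{equation}\label{cauchy}
|\nu_{t,k}(g)-\nu_{t,k'}(g)|\le K\ell^{-\alpha},\qquad k,k'\ge dt,\ g\in\mathcal G .
\end{equation}
So the laws $\nu_{t,k}$ form a Cauchy sequence for the total variation norm with weight $1+y$. Their limit $\nu_t$ satisfies (\ref{mean}) for any $\delta\le\alpha/C$.

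We turn to (\ref{lln}). Put $\Phi=F_g-\nu_t(g)F_*$, so that $|\Phi|\le K\ell$. For $j>d$ and $k=jt$, define
\[
\zeta_j=\big((\Phi-\mu_k^x(\Phi))\ind_{\C_k^x}\big)^{[k]} .
\]
By (\ref{local}) and (\ref{cauchy}), both $\e|U_k-\Phi\ind_{\C_k^x}|$ and $|\e U_k|$ are at most $K\ell^{-\alpha}p_k$. The same is then true of $|\mu_k^x(\Phi)|\,\p(\C_k^x)$. Hence
\[
\e|U_k^{[k]}-\zeta_j|\le K\ell^{-\alpha}p_k,\qquad\e\zeta_j^2\le K\ell^2\,\p(\C_k^x)\le K\ell^3p_k .
\]
Let $\mathcal F_j=\sigma(S_1,\dots,S_{jt})$. The variable $\zeta_j$ is $\mathcal F_j$-measurable, and $\mathcal F_{j-d}$ is contained in $\sigma(S_k-S_{k-i},\,dt\le i\le k)$. So the sign of $\e(\zeta_j|\mathcal F_{j-d})$ can be written $G^{[k]}$, where $G$ is a function of $(R_i)_{dt\le i\le k}$. By Lemma \ref{mix},
\[
\e\big|\e(\zeta_j|\mathcal F_{j-d})\big|=\p(\C_k^x)\Cov_{\mu_k^x}(\Phi,G)\le K\ell^2(\ell/d)^\gamma p_k\le K\ell^{-2}p_k .
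\]
Along each residue class modulo $d$, the variables $\zeta_j-\e(\zeta_j|\mathcal F_{j-d})$ are martingale differences. We apply Doob's inequality to each class and the Cauchy--Schwarz inequality to the sum over the classes. With $s=\sigma_{nt}/\sigma_t$, we have
\[
\sum_{j\le n}p_{jt}\le K\sum_{j\le n}\e O_{jt}=K\e M_{nt}/\sigma_t\le Ks .
\]
Since also $\e|U_{jt}|\le Kp_{jt}\le K$ for the indices $j\le d$, we obtain
\[
\e\max_{r\le n}\Big|\sum_{j=1}^rU_{jt}^{[jt]}\Big|\le K\big(d+\ell^{-\alpha}s+\sqrt{d\ell^3s}\,\big).
\]
Now $s\ge cn^\varepsilon$. With $\ell=\lceil n^{\varepsilon/(C+5)}\rceil$ we have $d\ell^5\le Ks$, so the right side is at most $K\ell^{-\alpha}s$. This proves (\ref{lln}) for large $n$. For bounded $n$ it follows from $\e|U_{jt}|\le K$.
\end{proof}

\noindent Denote by $m_t$ the mean of the second marginal of $\nu_t$. By (\ref{mean}) and part 5 of Lemma \ref{cond}, $m_t\asymp1$.

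\begin{proof}[Proof of Theorem $\ref{th1}$]
Take $t=1$ in Lemma \ref{block}. Let $\nu$ be the image of $\nu_1$ under $(j,y)\mapsto(j,\sigma_1y)$, so that $m=\sigma_1m_1$. The first assertion follows from (\ref{mean}), and part 1 is (\ref{lln}) with $g(j,y)=y$.

For the almost sure statements we need a lower bound on the maximum, namely
\begin{equation}\label{lower}
\p(M_n\le\sigma_t)\le K(t/n)^{\varepsilon/2},\qquad1\le t\le n .
\end{equation}
Let $r=[n/t]$ and $S^*=\max_{1\le j\le r}S_{jt}$. We have
\[
\max_{0\le j\le r}S_{jt}-S_{rt}=\sum_{i=0}^{r-1}\Big(S_{it}-\max_{i<j\le r}S_{jt}\Big)^+ ,
\]
and by stationarity each term on the right has mean at least $\sigma_t\p(S^*\le-\sigma_t)$. So
\[
\p(S^*\le-\sigma_t)\le K\sigma_n/(r\sigma_t)\le K(t/n)^\varepsilon .
\]
Subtracting $2\sigma_t\psi_t$ from $S$ lowers $S^*$ by $2\sigma_t$. By (\ref{shift}) and (\ref{ramp}), $\p(S^*\le\sigma_t)\le K\p(S^*\le-\sigma_t)^{1/2}$, and (\ref{lower}) follows.

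We apply the Borel--Cantelli lemma along the powers of $2$, using (\ref{lln}), and (\ref{lower}) with $t=\lceil n^{1-\delta/4}\rceil$. Given a bounded Borel $g$, almost surely, for all large dyadic $n$,
\[
\max_{k\le n}\Big(|M_k-m\Lambda_k|+\Big|\sum_{i\le\Lambda_k}g(A_i,W_i)-\nu(g)\Lambda_k\Big|\Big)\le\sigma_nn^{-\delta/2},\qquad M_n\ge c\sigma_nn^{-\delta/4}.
\]
By monotonicity and (\ref{growth}), these bounds extend to all large $n$, up to constant factors. Parts 2 and 3 follow, once $\delta$ is replaced by $\delta/4$.
\end{proof}

\noindent Suppose now that $\sigma_n$ is regularly varying with index $H$. Then $0<H<1$, by (\ref{growth}). Let $B$ be a fractional Brownian motion with index $H$ and $\e B_1^2=1$, and write $\oB_s=\sup_{u\le s}B_u$ and $\underline B_s=\inf_{u\le s}B_u$. The walk $-S$ also satisfies our hypotheses, and we mark the objects attached to it with a minus sign.

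\begin{theorem}\label{th2}
If $\sigma_n$ is regularly varying with index $H$, then in the Skorokhod space
\[
\Big[\frac1{\sigma_n}\big(S_{[ns]},\,m\Lambda_{[ns]},\,m^-\Lambda^-_{[ns]}\big),\ s\ge0\Big]\stackrel{\rm(law)}{\longrightarrow}\big[(B_s,\oB_s,-\underline B_s),\ s\ge0\big].
\]
In particular, $\Lambda_n/\e\Lambda_n$ converges in law to $\oB_1/\e\oB_1$, a limit which depends on the walk only through $H$.
\end{theorem}

\begin{proof}
By Davydov's theorem \cite{da}, normed partial sums of a moving average of i.i.d.\ centred variables with moments of all orders converge weakly to $B$ when $\sigma_n$ is regularly varying with index $H\in(0,1)$. The running extrema converge jointly, by continuity. Part 1 of Theorem \ref{th1}, applied to $S$ and to $-S$, allows us to replace them by $m\Lambda$ and $m^-\Lambda^-$. It also gives $m\e\Lambda_n\sim\e M_n$, and $\e M_n\sim\sigma_n\e\oB_1$ by (\ref{max}).
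\end{proof}

\begin{corollary}\label{cor1}
Under the hypothesis of Theorem $\ref{th2}$, let $\tau_s=\inf\{u:B_u>s\}$ and $j_n(s)=[s\sigma_n/m]$. Then
\[
\big[\big(n^{-1}T_{j_n(s)},\,\sigma_n^{-1}S_{T_{j_n(s)}}\big),\ s>0\big]
\]
converges to $[(\tau_s,s),\,s>0]$ in the sense of finite dimensional distributions, jointly with the corresponding process for $-S$.
\end{corollary}

\begin{proof}
The process $\tau$ is finite and has countably many jumps. By self-similarity, it is therefore almost surely continuous at any fixed $s>0$. By Skorokhod's representation, we may assume that the convergence in Theorem \ref{th2} is almost sure, and hence locally uniform. Inverses of monotone functions converge at continuity points of the limiting inverse, so $n^{-1}T_{j_n(s)}\to\tau_s$. The second coordinate is $M_{T_{j_n(s)}}/\sigma_n$, which tends to $\oB_{\tau_s}=s$. The same argument applies to $-S$.
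\end{proof}

\section{Applications to record ages and to the record set}\label{app}

We now use the uniformity in $t$ of Lemma \ref{block}. Write $A$ for the first coordinate under $\nu$. By Theorem \ref{th1}, $\nu(A>t)$ is the almost sure limiting proportion of record ages which exceed $t$.

We shall need the fact that, for each $j\ge1$,
\begin{equation}\label{tie}
\p\Big(\max_{j-1\le s\le j}B_s=\oB_{j-1}\Big)=0 .
\end{equation}
Indeed, $B$ attains its maximum over $[0,j]$ at a single point, by Lemma 2.6 of \cite{kp}. On the event in (\ref{tie}) this point is $j-1$. So the probability is at most $\p(\oB_1=0)$, which is $0$ by \cite{mol} and scaling.

\begin{theorem}\label{th3}
For $t\ge1$ we have $\nu(A>t)\asymp1/\sigma_t$. For every $H\in(0,1)$, the limit
\[
\kappa_H=\lim_{n\to\infty}\frac{\p(\oB_n>\oB_{n-1})}{\e(\oB_n-\oB_{n-1})}
\]
exists in $(0,\infty)$. If $\sigma_n$ is regularly varying with index $H$, then
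\[
\nu(A>t)\sim(1-H)\,\kappa_H\,\frac{m}{\sigma_t},\qquad t\to\infty .
\]
\end{theorem}

\begin{rem}
For $H=1/2$, the arcsine law gives $\kappa_{1/2}=2\sqrt{2/\pi}$. For independent standard Gaussian steps, $m=1/\sqrt2$, and we recover Sparre Andersen's estimate $\p(T_1>t)\sim(\pi t)^{-1/2}$.
\end{rem}

\begin{proof}
Fix $t$. We have $M_k>M_{k-t}$ exactly when $(k-t,k]$ contains a ladder epoch. The number of such $k$ in $[t,n]$ differs from $\sum_{j\le\Lambda_n}\min(A_j,t)$ by at most $2t$. Taking expectations and using Theorem \ref{th1}, we get
\[
\sum_{k=t}^n\p(O_k>0)\sim\nu(\min(A,t))\,\e\Lambda_n,\qquad n\to\infty .
\]
The increments of $\e M_k$ are bounded, so we also have
\[
\sigma_t\sum_{k=t}^n\e O_k=\sum_{k=t}^n(\e M_k-\e M_{k-t})\sim t\,\e M_n\sim tm\,\e\Lambda_n .
\]
Both series diverge, and $\e O_k/\p(O_k>0)\to m_t$ by (\ref{mean}). Therefore
\begin{equation}\label{age}
\nu(\min(A,t))=\frac{mt}{m_t\sigma_t}\asymp\frac t{\sigma_t}.
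\end{equation}
This gives $\nu(A>t)\le K/\sigma_t$. For an integer $C$, (\ref{age}) and (\ref{growth}) also give
\[
Ct\,\nu(A>t)\ge\nu(\min(A,Ct))-\nu(\min(A,t))\ge(cC^\varepsilon-K)\,t/\sigma_t .
\]
Taking $C$ large proves the lower bound.

Now let $\sigma_n$ be regularly varying with index $H$, and fix $n$. By Davydov's theorem, (\ref{max}) and (\ref{tie}),
\[
\lim_{t\to\infty}\frac{\e(M_{nt}-M_{(n-1)t})}{\sigma_t\,\p(M_{nt}>M_{(n-1)t})}=\frac{\e(\oB_n-\oB_{n-1})}{\p(\oB_n>\oB_{n-1})}=:\beta_n .
\]
By (\ref{mean}) with $k=nt$, the ratio on the left is within $Kn^{-\delta}$ of $m_t$ for every $t$. Hence $\limsup_t|m_t-\beta_n|\le Kn^{-\delta}$. It follows that $m_t$ and $\beta_n$ converge to a common limit, which is positive and finite because $m_t\asymp1$. Since fractional Gaussian noise is an admissible example, $\kappa_H$ exists for every $H$, and
\begin{equation}\label{kappa}
\lim_{t\to\infty}m_t=1/\kappa_H .
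\end{equation}
By (\ref{age}), $\sum_{j=0}^{t-1}\nu(A>j)\sim\kappa_Hmt/\sigma_t$, which is regularly varying with index $1-H>0$. The monotone density theorem \cite[Theorem 1.7.2]{bgt} completes the proof.
\end{proof}

\noindent We end with the continuous time process. Let $\mathcal R=\{s:B_s=\oB_s\}$ be the record set of $B$. Denote by $\Lambda^{(n)}_s$ the number of records of the sequence $(B_{j/n})_{0\le j\le ns}$, and by $N^{(n)}_s$ the number of intervals $((j-1)/n,j/n]$, $1\le j\le ns$, which meet $\mathcal R$. Let $m(H)$ be the constant $m$ of Theorem \ref{th1} for fractional Gaussian noise.

\begin{theorem}\label{th4}
For every $H\in(0,1)$ there are $\delta>0$ and $K<\infty$ such that, for all $n\ge1$,
\[
\e\sup_{s\le1}\Big|\frac{\Lambda^{(n)}_s}{n^H}-\frac{\oB_s}{m(H)}\Big|\le Kn^{-\delta},\qquad
\e\sup_{s\le1}\Big|\frac{N^{(n)}_s}{n^H}-\kappa_H\oB_s\Big|\le Kn^{-\delta}.
\]
In particular, both normed counts converge uniformly and almost surely along $n=2^j$.
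\end{theorem}

\begin{rem}
The second estimate shows that $\oB$ is a measurable function of the set $\mathcal R$. Thus the supremum is the local time of the record set for every $H$, as in L\'evy's theorem for Brownian motion.
\end{rem}

\begin{proof}
The mean of the largest oscillation of $B$ over an interval of length $1/n$ in $[0,1]$ is at most $Kn^{-H}\sqrt{\Log n}$. So we only need to consider the times $s=r/n$, and we may replace $\oB_{r/n}$ by $\max_{j\le r}B_{j/n}$ where convenient. The first estimate is then part 1 of Theorem \ref{th1} for the walk $S_k=n^HB_{k/n}$.

For the second, let $S$ be a walk whose steps are fractional Gaussian noise. By (\ref{lln}) with $g(j,y)=y$,
\[
\e\max_{r\le n}\Big|t^{-H}M_{rt}-m_t\sum_{j=1}^r\ind_{\{M_{jt}>M_{(j-1)t}\}}\Big|\le Kn^{H-\delta}.
\]
Let $t\to\infty$ with $n$ fixed. By weak convergence, (\ref{tie}), (\ref{kappa}) and Fatou's lemma,
\[
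\e\max_{r\le n}\Big|\oB_r-\frac1{\kappa_H}\sum_{j=1}^r\ind_{\{\oB_j>\oB_{j-1}\}}\Big|\le Kn^{H-\delta}.
\]
By (\ref{tie}) again, almost surely $\oB_j>\oB_{j-1}$ if and only if $(j-1,j]$ meets $\mathcal R$. Scaling time by $1/n$ gives the second estimate. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agp} F. Aurzada, N. Guillotin-Plantard and F. P\`ene: Persistence probabilities for stationary increment processes. \emph{Stochastic Process. Appl.} 128 (2018), 1750--1771.

\bibitem{bcsw} L. Benigni, C. Cosco, A. Shapira and K.J. Wiese: Hausdorff dimension of the record set of a fractional Brownian motion. \emph{Electron. Commun. Probab.} 23 (2018). arXiv:1706.09726.

\bibitem{bgt} N.H. Bingham, C.M. Goldie and J.L. Teugels: \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{bl} H.J. Brascamp and E.H. Lieb: On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

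\bibitem{cd} L. Chaumont and R.A. Doney: Invariance principles for local times at the supremum of random walks and L\'evy processes. arXiv:0903.3705 (2009).

\bibitem{cf} R.R. Coifman and C. Fefferman: Weighted norm inequalities for maximal functions and singular integrals. \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{da} Yu.A. Davydov: The invariance principle for stationary processes. \emph{Theory Probab. Appl.} 15 (1970), 487--498.

\bibitem{gms} C. Godr\`eche, S.N. Majumdar and G. Schehr: Record statistics of a strongly correlated time series: random walks and L\'evy flights. \emph{J. Phys. A} 50 (2017), 333001.

\bibitem{hs} B. Helffer and J. Sj\"ostrand: On the correlation for Kac-like models in the convex case. \emph{J. Statist. Phys.} 74 (1994), 349--409.

\bibitem{hmw} R. Hunt, B. Muckenhoupt and R. Wheeden: Weighted norm inequalities for the conjugate function and Hilbert transform. \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.

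\bibitem{kp} J. Kim and D. Pollard: Cube root asymptotics. \emph{Ann. Statist.} 18 (1990), 191--219.

\bibitem{mol} G.M. Molchan: Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205 (1999), 97--111.

\bibitem{mon} C. M\"onch: Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374 (2026).

\bibitem{rdb} L. R\'egnier, M. Dolgushev and O. B\'enichou: Record ages of non-Markovian scale-invariant random walks. \emph{Nat. Commun.} 14 (2023), 6288.

\bibitem{wi} K.-O. Widman: H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
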